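# Scalar-flat anti-self-dual metrics from four balls and an unweighted estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of LeBrun's theorem that $k\overline{\mathbb{CP}}{}^2$ carries a scalar-flat anti-self-dual metric for every $k\ge6$. It uses no twistor spaces, Kleinian groups or weighted function spaces. The gluing theorem it needs is proved in full.

## 1. Introduction

A metric on an oriented 4-manifold is *anti-self-dual* (ASD) if $W_+=0$, and *scalar-flat* if $s=0$. On a closed manifold, the Gauss–Bonnet and signature formulas give
$$\int|\mathcal R|^2=-8\pi^2(\chi+3\tau)+2\int\Big(\frac{s^2}{24}+2|W_+|^2\Big).$$
Thus a scalar-flat ASD metric is *optimal*: it minimizes the $L^2$ norm of curvature. The main existence theorem of [L] is the following.

**Theorem A.** *The following manifolds admit scalar-flat ASD metrics, and hence optimal metrics:*

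1. *$k\overline{\mathbb{CP}}{}^2$ for every $k\ge6$;*
2. *$\mathbb{CP}^2\#k\overline{\mathbb{CP}}{}^2$ for every $k\ge14$;*
3. *$K3$.*

Parts 2 and 3 predate [L] and are quoted there, as they are here. Scalar-flat Kähler surfaces are ASD, and these manifolds carry scalar-flat Kähler metrics by Kim–LeBrun–Pontecorvo [KLP] and Yau [Y] respectively. What [L] proves, and what we reprove, is part 1.

**Previous work.** Rollin and Singer [RS] extended part 2 to $k\ge10$. LeBrun and Maskit [LM] gave a second proof of part 1, which also covers $k=5$. These ranges are sharp. We do not reprove the additional cases.

Both proofs of part 1 follow the same plan, and so does ours. One finds a family of conformally flat orbifolds in which the scalar curvature changes sign, resolves the family by gluing, and applies the intermediate value theorem. The difficulty lies in the steps, and we simplify three of them.

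* **The change of sign.** Both [L] and [LM] use the Schoen–Yau–Nayatani theorem relating scalar curvature to the Hausdorff dimension of a limit set. To make that dimension large, [L] uses two theorems of Bishop and Jones, while [LM] goes to the boundary of a quasiconformal deformation space. We place four balls at the vertices of a regular tetrahedron and use the *constant* test function on the round sphere. The step reduces to the inequality $3367<3456$ (§3).

* **Vanishing of obstructions.** For the orbifold, [L] follows Eastwood and Singer and uses the Gasqui–Goldschmidt resolution and the Penrose transform. We keep only their Mayer–Vietoris observation and finish with Stokes' theorem (§4).

* **Gluing.** In [L] this is done by deforming singular twistor spaces [DF, LS], and the sign of the scalar curvature is followed by representing Green's functions as extension classes. In [LM] it rests on the weighted Fredholm theory of Floer and Kovalev–Singer [F, KS]; see also [AV]. We observe that the vanishing lemma of §4, applied to $S^1\times S^3$, gives an *unweighted* estimate on the neck. No indicial roots or gauge conditions are then needed (§5).

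**What is assumed.** We use no lemma from [L] or [LM]. Beyond textbook geometry, topology and elliptic theory, the proof of part 1 quotes the Eguchi–Hanson metric, the Weitzenböck identity (6), and Cerf's theorem that every diffeomorphism of $S^3$ extends over the ball.

Long cylindrical necks go back to Floer [F], and correcting an approximate solution by an element of the image of the adjoint is a familiar device of Taubes. Lemma 1(a) is the argument of [LM]; for Lemma 1(b), compare Joyce [J]. The 2-form in Lemma 4 is an elementary version of the tractor-valued form used by Gover and Gursky [GG].

## 2. Long necks and scalar curvature

Let $\Delta=\nabla^*\nabla$ and
$$Q_g(u)=\int\Big(|\nabla u|^2+\frac s6u^2\Big)d\mu_g .$$
The metric $w^2g$ has scalar curvature $\tilde s=6w^{-3}(\Delta+s/6)w$. For compactly supported $u$,
$$Q_g(u)=Q_{w^2g}(u/w)=\int\Big(|\nabla(u/w)|^2+\frac{\tilde s}6u^2\Big)w^2\,d\mu_g. \tag{1}$$

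On a closed connected manifold, let $\lambda(g)$ be the lowest eigenvalue of $\Delta+s/6$. It depends continuously on $g$ in the $C^2$ topology. Its eigenspace is spanned by a positive function $w$, and $w^2g$ has scalar curvature $6\lambda(g)w^{-2}$. Since $W_+=0$ is a conformally invariant condition, **it suffices to find an ASD metric with $\lambda=0$.**

A *manifold with paired ends* is a complete oriented Riemannian 4-manifold $(N,g)$, possibly disconnected, with the following structure.

* Outside a compact set, $N$ is a finite union of ends $[y_0,\infty)\times\Sigma$, where each $\Sigma$ is the unit $S^3$ or $\mathbb{RP}^3$.
* On each end, $g$ converges with all derivatives to $dy^2+g_\Sigma$ as $y\to\infty$.
* The ends are grouped in pairs, and each pair is given an orientation-reversing isometry between its cross-sections.

For large $T$, use a translate of a fixed cutoff function on $T-2\le y\le T-1$ to interpolate from $g$ to the product metric. Discard $\{y>T\}$ and identify the paired boundaries. This gives a closed oriented manifold $(N_T,g^T)$.

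Put $K_R=N\setminus\{y>R\}$. This compact set lies isometrically in $N_T$ when $T>R+2$. If $R$ is large, $g^T$ is close to the product metric on the necks $N_T\setminus K_R$, uniformly in $T$. In particular, the manifolds $N_T$ have uniformly bounded geometry.

**Lemma 1.** *Let $\hat g^T$ be metrics on $N_T$ with $\|\hat g^T-g^T\|_{C^2}\to0$.*

*(a) If $Q_g(u)<0$ for some compactly supported Lipschitz function $u$ on $N$, then $\lambda(\hat g^T)<0$ for large $T$.*

*(b) Suppose each component of $N$ has a conformal metric $w^2g$ such that either $\tilde s>0$, or $\tilde s=0$ and $w\notin L^2(g)$. Then $\lambda(\hat g^T)>0$ for large $T$.*

*Proof.* For (a), use the same $u$ as a test function on $N_T$.

For (b), density and Fatou's lemma show that $Q_g(u)$ is at least the last integral in (1) for every $u\in H^1(N)$. The hypothesis therefore gives $Q_g(u)>0$ for all nonzero $u\in H^1(N)$.

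The product metric has $s/6=1$. Fix $R$ so that $\hat g^T$ has $s/6\ge\frac12$ outside $K_R$ for all large $T$. Suppose there are $T_n\to\infty$ and $u_n$ with $\|u_n\|_{H^1}=1$ and $Q_{\hat g^{T_n}}(u_n)\le0$. Then
$$0\ge\tfrac12-C\|u_n\|^2_{L^2(K_R)}.$$
By Rellich's theorem, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a nonzero $u\in H^1(N)$.

For $R'\ge R$, the integrand of $Q(u_n)$ is nonnegative outside $K_{R'}$, so its integral over $K_{R'}$ is at most $0$. By lower semicontinuity the same holds for $u$. Letting $R'\to\infty$ gives $Q_g(u)\le0$, a contradiction. ∎

## 3. Four balls

Let $e_0,\dots,e_4$ be the standard basis of $\mathbb R^5$. The points
$$p_1^\pm=\frac{e_0\pm\sqrt2\,e_1}{\sqrt3},\qquad p_2^\pm=\frac{-e_0\pm\sqrt2\,e_2}{\sqrt3}$$
of $S^4$ have pairwise inner products $-1/3$. Let $B_j^\pm$ be the open ball of radius $r$ about $p_j^\pm$, where
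$$\gamma:=\cos r=7/12.$$
Since $\gamma^2>1/3$, the closed balls are disjoint and miss $\pm e_0$. Let $\Omega$ be the complement of the four open balls.

Let $\sigma_j$ be the reflection in $e_j^\perp$. Identify $\partial B_j^+$ with $\partial B_j^-$ by $\sigma_j$, for $j=1,2$. This turns $\Omega$ into
$$Y\cong(S^1\times S^3)\#(S^1\times S^3).$$
The involution $\iota=\operatorname{diag}(1,-1,-1,-1,-1)$ preserves $\Omega$ and commutes with each $\sigma_j$, so it acts on $Y$.

Choose a smooth positive $\iota$-invariant function $\phi$ on $S^4\setminus\{p_j^\pm\}$ that equals $1/\sin\theta$ on a punctured neighbourhood of each closed ball. Here $\theta$ is the distance to the centre of that ball. On these neighbourhoods
$$\phi^2g_{S^4}=\frac{d\theta^2}{\sin^2\theta}+g_{S^3}$$
is a product metric. Hence $\phi^2g_{S^4}|_\Omega$ defines a smooth, $\iota$-invariant, conformally flat metric $g_0$ on $Y$.

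Each of the two seams lies in a thin tube $[-\varepsilon,\varepsilon]\times S^3$ with metric $dy^2+g_{S^3}$. We take the tubes to miss $\pm e_0$. The map $\sigma_j\iota$ fixes $p_j^+$ and has eigenvalues $1,-1,-1,-1$ on its orthogonal complement. So on each tube,
$$\iota(y,\omega)=(-y,\bar\omega),\qquad \bar\omega=\operatorname{diag}(1,-1,-1,-1)\,\omega. \tag{2}$$
Thus $\iota$ has six fixed points: $\pm e_0$, and two on each seam.

Now lengthen the tubes. Take an even bump function $b\ge0$, not identically zero, with compact support in $0<|y|<\varepsilon$. For a constant $\Lambda>0$ and $t\in[0,1]$, put
$$g_t=(1+t\Lambda b(y))^2dy^2+g_{S^3}$$
on the tubes, and $g_t=g_0$ elsewhere. These metrics are conformally flat and $\iota$-invariant. They are independent of $t$ near the fixed points.

**Proposition 2.** *There is an $\iota$-invariant Lipschitz function $u$ on $Y$ with $Q_{g_0}(u)<0$. If $\Lambda$ is large, then $\lambda(g_1)>0$.*

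*Proof.* Take $u=1/\phi$, which corresponds under (1) to the constant function $1$ on the round sphere. It equals $\sin r$ on all of $\partial\Omega$, so it is Lipschitz on $Y$.

On $\Omega$ the metric $u^2g_0$ is round, so $(\Delta+s/6)u=2u^3$. Each boundary component is a unit $S^3$ for $g_0$, with outward unit normal $\nu=-\sin\theta\,\partial_\theta$. There $u\,\partial_\nu u=-\gamma(1-\gamma^2)$. Integration by parts gives
$$Q_{g_0}(u)=2\operatorname{Vol}_{S^4}(\Omega)-4\cdot2\pi^2\gamma(1-\gamma^2).$$
The sphere has volume $8\pi^2/3$, and each ball has volume $2\pi^2(\frac23-\gamma+\frac13\gamma^3)$. Therefore
$$Q_{g_0}(u)=\frac{8\pi^2}{3}(\gamma^3+3\gamma-2)=\frac{8\pi^2}{3}\cdot\frac{3367-3456}{1728}<0.$$

For the second claim, let $N=(S^4\setminus\{p_j^\pm\},\phi^2g_{S^4})$, with ends paired by the $\sigma_j$. Then $(Y,g_1)$ is isometric to $N_T$, where $T\to\infty$ as $\Lambda\to\infty$. Since $N$ is conformal to a subset of the round sphere, Lemma 1(b) applies. ∎

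Fix such a $\Lambda$ from now on.

## 4. Vanishing of obstructions

Let $g$ be a metric on an oriented 4-manifold $N$, and let $h$ be a trace-free symmetric endomorphism of $TN$. Put $g_h=g(e^h\cdot,e^h\cdot)$. Using the bundle isometry $e^h$, transport $W_+(g_h)$ to a section $\mathcal W(h)$ of the bundle $S^2_0\Lambda^+$ of self-dual Weyl tensors of $g$. Then $g_h$ is ASD exactly when $\mathcal W(h)=0$.

Let $D$ be the linearization of $\mathcal W$ at $h=0$, and let $D^*$ be its formal adjoint. At the Euclidean metric, the linearized curvature is a signed sum of four terms of the form $\partial_a\partial_ch_{bd}$. All four have the same pairing with a Weyl tensor $\psi$, so
$$(D^*\psi)_{bd}=\kappa\,\partial_a\partial_c\psi_{abcd} \tag{3}$$
for a constant $\kappa\neq0$.

For any metric, the symbol of $D^*$ at $\xi\ne0$ thus sends $\psi$ to a nonzero multiple of the form $(v,v')\mapsto\psi(\xi\wedge v,\xi\wedge v')$. This symbol is injective, because the self-dual parts of the forms $\xi\wedge v$ fill $\Lambda^+$. Hence $DD^*$ is elliptic. On a complete manifold of bounded geometry, summing interior estimates gives
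$$\|\psi\|_{H^2}\le C\big(\|D^*\psi\|_{L^2}+\|\psi\|_{L^2}\big), \tag{4}$$
$$\|\psi\|_{H^7}\le C\big(\|DD^*\psi\|_{H^3}+\|\psi\|_{L^2}\big), \tag{5}$$
where $C$ depends only on the bounds for the geometry.

Define the *obstruction space*
$$\mathcal O(N,g)=\{\psi\in L^2:\ \langle\psi,Dh\rangle_{L^2}=0\text{ for all }h\in C_c^\infty\}.$$
Its elements are smooth and satisfy $D^*\psi=0$.

**Lemma 3.** *The space $\mathcal O$ is unchanged by conformal rescaling and by deleting finitely many points. It injects into the obstruction space of any finite cover.*

*Proof.* Regard Weyl tensors as tensors $\psi_{ab}{}^c{}_d$ with one upper index. Then $\mathcal W$, and hence $D$, is conformally invariant. In dimension four, so is the $L^2$ pairing of such tensors.

Suppose $\psi\in\mathcal O(N\setminus\{p\})$ and $h\in C_c^\infty(N)$. Let $\chi_\delta$ be a standard cutoff supported in $B_\delta(p)$ and equal to $1$ near $p$. Then $D(\chi_\delta h)$ is $O(\delta^{-2})$ and is supported in a set of volume $O(\delta^4)$. Thus
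$$|\langle\psi,Dh\rangle|=|\langle\psi,D(\chi_\delta h)\rangle|\le C\|\psi\|_{L^2(B_\delta)}\longrightarrow0.$$
The last assertion follows by pulling back. ∎

**Lemma 4.** *If $N$ is a connected sum of copies of $S^1\times S^3$ and $g$ is conformally flat, then $\mathcal O(N,g)=0$.*

*Proof.* By Liouville's theorem, the local conformal Killing fields are the parallel sections of a flat bundle $\mathfrak g$ of Lie algebras isomorphic to $\mathfrak{so}(5,1)$. In flat coordinates they are spanned by

* the translations $\partial_a$;
* the rotations $x_c\partial_d-x_d\partial_c$;
* the dilation $x_d\partial_d$;
* the special fields $2x_ax_d\partial_d-|x|^2\partial_a$.

Given $\psi\in\mathcal O$ and a local conformal Killing field $v$, define a self-dual 2-form
$$F(v)_{ab}=\psi_{ab}{}^c{}_d\,\nabla_cv^d-2v^d\,\nabla_c\psi_{ab}{}^c{}_d .$$
Thus $F$ is a 2-form on $N$ with values in $\mathfrak g^*$. Under $g\mapsto e^{2f}g$, the first term changes by $2\psi_{ab}{}^c{}_dv^d\partial_cf$, and the divergence $\nabla_c\psi_{ab}{}^c{}_d$ changes by $\psi_{ab}{}^c{}_d\partial_cf$. So $F$ is conformally invariant, and we may compute in flat coordinates.

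*The form $F$ is closed.* Put $\beta_{bcd}=\partial_a\psi_{abcd}$. This tensor is trace-free, is skew in $c,d$, and has zero cyclic sum. Let $m_{cd}$ be the skew part of $\partial_cv_d$; the symmetric part is pure trace. Then
$$\partial_aF(v)_{ab}=\big(\beta_{bcd}m_{cd}-2m_{ad}\beta_{dab}\big)+\psi_{abcd}\,\partial_a\partial_cv_d-2v_d\,\partial_a\partial_c\psi_{abcd}.$$
The bracket vanishes by the cyclic identity. The next term vanishes because every term of $\partial_a\partial_cv_d$ contains a Kronecker delta in two of the indices $a,c,d$, and $\psi$ is trace-free. The last term vanishes by (3). So $F(v)$ is coclosed and self-dual, and hence closed.

*The form $F$ is exact.* Write $N=U\cup U'$, where $U$ is $S^4$ minus finitely many disjoint balls and $U'$ is a disjoint union of tubes. Every component of $U$, $U'$ and $U\cap U'$ is 2-connected. So $\mathfrak g^*$ is trivial on each component and has no cohomology there in degrees 1 and 2. Mayer–Vietoris gives $H^2(N;\mathfrak g^*)=0$.

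*Conclusion.* The Killing form defines a parallel nondegenerate pairing on $\mathfrak g^*$. Use it to form the 4-form
$$\langle F\wedge F\rangle=\sum_iF(v_i)\wedge F(v^i),$$
where $(v_i)$ and $(v^i)$ are dual bases of $\mathfrak g$. This 4-form is exact, because $F$ is.

Evaluate it at the origin of flat coordinates, using the basis listed above. Translations are dual to multiples of special fields, and conversely. The dilation is dual to a multiple of itself. At the origin, $F$ vanishes on the special fields and on the dilation, so only the rotations contribute.

The six rotations are mutually orthogonal and have the same nonzero square. At the origin, $F$ takes them to the self-dual forms $2\psi_{\cdot\cdot cd}$. Hence $\langle F\wedge F\rangle$ is a fixed nonzero multiple of $|\psi|^2d\mu$. Stokes' theorem gives $\psi=0$. ∎

We need two more building blocks. One is $\overline{\mathbb{CP}}{}^2$ with the Fubini–Study metric, which is ASD and Einstein with $s>0$.

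The other is the Eguchi–Hanson space $E$ [EH]. As an oriented manifold it is the blow-up of $\mathbb C^2/\pm1$ at the origin, that is, the line bundle of degree $-2$ over $\mathbb{CP}^1$. Its metric is complete, Ricci-flat and ASD. Off the zero section $\{\rho=1\}$ it is
$$g_E=\frac{d\rho^2}{1-\rho^{-4}}+\rho^2\big(\alpha_1^2+\alpha_2^2+(1-\rho^{-4})\alpha_3^2\big),$$
where the $\alpha_i$ are a left-invariant orthonormal coframe on $\mathbb{RP}^3$.

**Lemma 5.** $\mathcal O(\overline{\mathbb{CP}}{}^2)=0$ *and* $\mathcal O(E)=0$.

*Proof.* For an ASD Einstein metric, the Weitzenböck formula of Kobayashi and Itoh ([K, I]; see [V, Theorem 6.4]) is the local identity
$$DD^*=\kappa'\Big(\Delta+\frac s2\Big)\Big(\Delta+\frac{2s}3\Big), \tag{6}$$
where $\kappa'>0$ is a normalizing constant.

Both spaces have bounded geometry, so any $\psi\in\mathcal O$ lies in $H^7$ by (5). We may therefore integrate by parts:
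$$0=\|\Delta\psi\|^2+\frac{7s}6\|\nabla\psi\|^2+\frac{s^2}3\|\psi\|^2.$$
If $s>0$, then $\psi=0$. On $E$ we get $\Delta\psi=0$, and so $\nabla\psi=0$. Since $E$ has infinite volume, again $\psi=0$. ∎

## 5. Gluing without weights

**Lemma 6.** *Compactly supported sections on $\mathbb R\times S^3$ or $\mathbb R\times\mathbb{RP}^3$ satisfy $\|\psi\|_{H^2}\le C\|D^*\psi\|_{L^2}$.*

*Proof.* By lifting, it suffices to treat $S^3$. For $\xi\in\mathbb R$ and $\psi_0$ independent of $y$, write
$$D^*(e^{i\xi y}\psi_0)=e^{i\xi y}A_\xi\psi_0.$$
The operators $A_\xi$ on $S^3$ depend continuously on $\xi$ and have injective symbol.

Suppose $A_\xi\psi_0=0$. The real and imaginary parts of $e^{i\xi y}\psi_0$ are periodic in $y$, so they descend to elements of $\mathcal O(S^1\times S^3)$ for a circle of suitable length. By Lemma 4, $\psi_0=0$.

So every $A_\xi$ is injective. The elliptic estimate on $S^3$ and Rellich's theorem then give $\|\psi_0\|_{L^2}\le C_a\|A_\xi\psi_0\|_{L^2}$ for $|\xi|\le a$. Take the Fourier transform in $y$, and treat $|\xi|\le a$ and $|\xi|>a$ separately. Plancherel's theorem yields
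$$\|\psi\|_{L^2}\le C_a\|D^*\psi\|_{L^2}+a^{-2}\|\partial_y^2\psi\|_{L^2}.$$
Insert this in (4) and take $a$ large. ∎

**Proposition 7.** *Let $g_t$, $t\in[0,1]$, be a smooth family of ASD metrics on a manifold $N$ with paired ends. Suppose that $g_t$ is independent of $t$ outside a compact set, and that $\mathcal O(N,g_t)=0$ for all $t$.*

*Then for large $T$ there are smooth ASD metrics $\hat g_t^T$ on $N_T$, continuous in $t$ in the $C^2$ topology, such that*
$$\sup_t\|\hat g_t^T-g_t^T\|_{C^2}\to0\qquad\text{as }T\to\infty.$$

*Proof.* The operators $\mathcal W$ and $D$ now refer to $g_t^T$. All constants are independent of $t$ and of large $T$.

*Step 1: the linear estimate.* We claim that on $N_T$,
$$\|\psi\|_{H^2}\le C\|D^*\psi\|_{L^2}. \tag{7}$$
The estimate of Lemma 6 survives small perturbations of the coefficients. So we can fix $R$ such that (7) holds for sections supported in the necks $N_T\setminus K_R$.

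Let $\chi$ be a fixed cutoff that vanishes near $K_R$ and equals $1$ outside $K=K_{R+1}$. Applying the neck estimate to $\chi\psi$ gives
$$\|\psi\|_{L^2}\le\|\chi\psi\|_{L^2}+\|\psi\|_{L^2(K)}\le C\big(\|D^*\psi\|_{L^2}+\|\psi\|_{H^1(K)}\big).$$
By (4), it follows that
$$\|\psi\|_{H^2}\le C\big(\|D^*\psi\|_{L^2}+\|\psi\|_{H^1(K)}\big). \tag{8}$$

If (7) fails, there are $T_n\to\infty$, $t_n\to t$ and $\psi_n$ with $\|\psi_n\|_{H^2}=1$ and $\|D^*\psi_n\|_{L^2}\to0$. A subsequence converges weakly in $H^2_{\rm loc}(N)$, and strongly in $H^1(K)$, to an element of $\mathcal O(N,g_t)$. By (8) this element is nonzero, a contradiction.

*Step 2: a right inverse.* By (7), the self-adjoint elliptic operator $DD^*$ has spectrum bounded below by a positive constant. By (5), its inverse is uniformly bounded from $H^3$ to $H^7$. Hence
$$P=D^*(DD^*)^{-1}:H^3\to H^5$$
is a uniformly bounded right inverse of $D$.

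*Step 3: contraction.* Write
$$\mathcal W(h)=\mathcal W(0)+Dh+\mathcal E(h).$$
The error $\mathcal W(0)$ is supported in the interpolation bands. These have bounded volume, and on them the metric converges smoothly to the conformally flat product metric. So
$$\eta_T:=\sup_t\|\mathcal W(0)\|_{H^3}\to0.$$

The remainder $\mathcal E(h)$ is a smooth function of $(h,\nabla h,\nabla^2h)$ that vanishes to second order at $0$. In dimension four, $H^3$ is an algebra embedded in $C^0$, with constants controlled by the bounded geometry. Thus, for $h,h'$ in the unit ball of $H^5$,
$$\|\mathcal E(h)-\mathcal E(h')\|_{H^3}\le C\big(\|h\|_{H^5}+\|h'\|_{H^5}\big)\|h-h'\|_{H^5}.$$

For large $T$, the map $f\mapsto-\mathcal W(0)-\mathcal E(Pf)$ is therefore a contraction of the closed ball of radius $2\eta_T$ in $H^3$. Let $f$ be its fixed point and put $h=Pf$. Then
$$\mathcal W(h)=0,\qquad\|h\|_{C^2}\le C\|h\|_{H^5}\le C'\eta_T.$$
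Set $\hat g_t^T=(g_t^T)_h$.

*Step 4: continuity and smoothness.* Identify the bundles for different $t$ by the positive symmetric isometries between the metrics $g_t^T$ and $g_0^T$. The Sobolev norms are then uniformly equivalent, so we may use those of $g_0^T$ throughout. For fixed $T$ the contraction depends continuously on $t$. Hence so does $h\in H^5\subset C^2$.

Finally, $h=D^*\psi$ with $\psi=(DD^*)^{-1}f\in H^7\subset C^{4,1/2}$. The equation $\mathcal W(D^*\psi)=0$ is a determined fourth-order system for $\psi$ with smooth coefficients. Since $h$ is small, the symbol of its linearization is close to that of $DD^*$, so the system is elliptic at $\psi$. By Schauder regularity, $\psi$ is smooth. ∎

## 6. Proof of Theorem A, part 1

Let $k=6+\ell$ with $\ell\ge0$.

### The metric

Delete from $Y$ the six fixed points of $\iota$, together with $\ell$ free orbits lying outside the tubes. Let $X$ be the quotient of what remains by $\iota$. It is a smooth manifold, and it inherits the metrics $g_t$ of §3. Let $N$ be the disjoint union of

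* $X$;
* six copies of $E$;
* $\ell$ copies of $\overline{\mathbb{CP}}{}^2\setminus\{\mathrm{pt}\}$.

Make the ends asymptotically cylindrical by a conformal change independent of $t$. Near a deleted point, divide the metric by $d^2$, where $d$ is the distance to that point, and put $y=-\log d$. On $E$, use $\rho^{-2}g_E$ and put $y=\log\rho$. We still write $g_t$ for the resulting ASD metrics on $N$.

At a fixed point, $\iota$ acts as $-1$ in normal coordinates. So $X$ has six ends with cross-section $\mathbb{RP}^3$, which we pair with the copies of $E$. Its other $\ell$ ends have cross-section $S^3$, and we pair them with the punctured copies of $\overline{\mathbb{CP}}{}^2$.

By Lemmas 3, 4 and 5, $\mathcal O(N,g_t)=0$ for every $t$. Proposition 7 gives ASD metrics $\hat g_t^T$ on the closed connected manifold $N_T$.

*At $t=0$.* Cut off the function $u$ of Proposition 2, $\iota$-invariantly, in balls of radius $\delta$ about the deleted points. This changes $u$ by $O(\delta)$ in $H^1(Y)$, so $Q$ stays negative for small $\delta$. Passing to the quotient and using (1), we obtain a compactly supported function on $X$ with $Q<0$. By Lemma 1(a), $\lambda(\hat g_0^T)<0$ for large $T$.

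*At $t=1$.* The positive first eigenfunction of $(Y,g_1)$ is unique up to scale, so it is $\iota$-invariant. By Proposition 2, $X$ therefore has a conformal metric of positive scalar curvature. So does each punctured $\overline{\mathbb{CP}}{}^2$. On each copy of $E$, the factor $w=\rho$ gives the scalar-flat metric $g_E$, and $\rho\notin L^2$. By Lemma 1(b), $\lambda(\hat g_1^T)>0$ for large $T$.

Fix a large $T$. By continuity, $\lambda(\hat g_t^T)=0$ for some $t$. As noted in §2, this conformal class contains a scalar-flat ASD metric.

### The manifold

It remains to identify $N_T$. The answer is as in [L], and we include a proof.

Cut $Y$ along the four boundary spheres of the two tubes, and cap off the three pieces with balls. By (2), each piece becomes $S^4$ with a linear involution that has two fixed points and interchanges the caps in pairs. So $Y/\iota$ is a connected sum, at smooth points, of three copies of $S^4/\iota$. Hence
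$$N_T\cong Z\#Z\#Z\#\ell\,\overline{\mathbb{CP}}{}^2,$$
where $Z$ is obtained from $S^4/\iota$ by replacing each of its two singular points with a copy of $E$. The choice of gluing isometries does not matter, because the group of orientation-preserving isometries of $\mathbb{RP}^3$ is connected.

We show that $Z\cong2\overline{\mathbb{CP}}{}^2$. Concretely, $Z$ is $(\mathbb C^2\setminus0)/\pm1$ completed by two blow-ups. One is at $0$, in the coordinates $(z_1,z_2)$. The other is at $\infty$, in the oriented coordinates $(z_1,\bar z_2)/|z|^2$.

On each copy of $E$, the function $q=|z_1|^2/|z|^2$ is pulled back from a height function on $\mathbb{CP}^1$. So $q$ is a Morse–Bott function on $Z$ whose only critical sets are the 2-spheres $q=0$ and $q=1$. The sets $\{q\le\frac12\}$ and $\{q\ge\frac12\}$ are therefore disc bundles over $S^2$.

Their common boundary is a union of two solid tori. In the torus $T^2/\pm1$, the two meridians are
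$$(e^{i\theta},e^{i\theta})\quad\text{and}\quad(e^{i\theta},e^{-i\theta}),\qquad0\le\theta\le\pi.$$
They meet once, transversally, so the common boundary is $S^3$.

Both disc bundles thus have Euler number $\pm1$. By Cerf's theorem [C], $Z$ is a connected sum of two copies of $\mathbb{CP}^2$, each with one of its two orientations. Since $Z$ contains two disjoint spheres of square $-2$, its intersection form is negative definite. So $Z\cong2\overline{\mathbb{CP}}{}^2$, and $N_T\cong k\overline{\mathbb{CP}}{}^2$. ∎
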